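\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\h}{h}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear forms in three logarithms]{A short proof of the Mignotte--Voutier theorem on linear forms in three logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem behind Mignotte and Voutier's
kit for linear forms in three logarithms. The zero lemma is proved by induction on
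the dimension, by translating a polynomial to infinity along a curve. The analytic
estimate is a single application of Schwarz's lemma. The proof needs no
multiplicative independence, and it raises the main term $KL/2$ in the principal
hypothesis to $2KL/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

When a diophantine problem leads to a linear form in logarithms, the constants in
the available lower bound often decide whether the remaining computation can be
done. For two logarithms, good constants come from Laurent's interpolation
determinants \cite{L3,LMN,L5}, a method recently refined for special forms by
Lombardo \cite{Lom}. Bennett, Blass, Glass, Meronk and Steiner \cite{Ben-C} carried
the method over to three logarithms of rational numbers. Versions for algebraic
numbers were used to find the perfect powers in the Fibonacci sequence \cite{BMS1}
and to solve Lebesgue--Nagell equations \cite{BMS2}. This line of work led to the
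theorem of Mignotte and Voutier \cite[Theorem~2.1]{MV}.

Their proof, the only one we know of, is long. It also quotes a zero lemma from
Gouillon's thesis \cite{G2}, a multiplicity estimate from Waldschmidt's book
\cite{W} and a combinatorial inequality from \cite{LMN}. The proof below uses none
of these. Its outside ingredients are the inequalities of Hadamard, Cauchy and
Schwarz, the product formula, the Nullstellensatz, the Chinese remainder theorem,
and the fact that a non-constant rational function on a smooth projective curve has
a pole.

\subsection{Steps of the proof}

We keep the $N\times N$ determinant of \cite{MV}, up to a normalising factor, and
change the way it is handled.

\smallskip
\noindent
(1) \emph{The zero lemma.} The usual argument cuts down the zero set of a
polynomial one dimension at a time, following the degrees and stabilisers of its
components; see Laurent's appendix to \cite{MV}. We cut down the group instead. If
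a polynomial vanishes on too many translates of a finite set, then it vanishes on a
whole curve of translates. Its limit at infinity along that curve comes from a group
of smaller dimension, and we conclude by induction.

\smallskip
\noindent
(2) \emph{The upper bound.} In \cite{MV} the determinant is expanded into $2^{N}$
determinants, and the order of vanishing of each is bounded by solving a
minimisation problem. We attach the factor $z^{KL}$ to the error caused by the
linear form. This leaves one entire function, whose order at the origin is bounded
by Gaussian elimination.

\smallskip
\noindent
(3) \emph{The comparison with the lower bound.} The order found in (2) is larger
than the one used in \cite{MV}. The gain allows every entry of the determinant to be
bounded trivially, so no combinatorial inequality is needed. One estimate then
serves for the upper bound and for all the conjugates in the lower bound.

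\smallskip
\noindent
(4) \emph{The degenerate case.} We count points in $\bbZ^{3}$ rather than their
images in $\bbC^{2}$. The case distinctions of \cite[Lemmas~3.18, 3.20 and 3.21]{MV}
then reduce to one computation.

\subsection{Relation to earlier work}

The overall plan is Laurent's, and the determinant is built as in
\cite[Section~7.4]{W} and \cite{MV}. The row operations in Lemma~\ref{lem:had} and
the congruence count in Lemma~\ref{lem:plane} are taken from \cite{MV}. The change
of variables in Lemma~\ref{lem:order} is the one behind \cite[Lemma~7.2]{W}. The
lower bound is the usual proof of Liouville's inequality; a determinant normalised
like ours is also estimated place by place in \cite{Quad}.

The statement of the zero lemma is Gouillon's \cite[Th\'eor\`eme~2.1]{G2}, without
multiplicities, and it descends from the work of Masser \cite{Mas} and Philippon
\cite{Phil}. Lemma~\ref{lem:bezout} is a B\'ezout inequality of Kushnirenko's type
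\cite{Kou}, proved by a standard count of dimensions. That a limit of translates
acquires a direction of invariance is familiar from H\"ormander's localisations at
infinity \cite[Section~10.2]{Hor} and from the subgroups of Peterzil and Steinhorn
\cite{PS}. We have not seen this idea used to prove a zero lemma, nor have we met
the device in step~(2).

\subsection{Structure of this article}

The theorem and a sharper form of it are stated in Section~\ref{sect:results}.
Section~\ref{sect:prelim} establishes the bounds for the determinant, the zero lemma
and two facts about lattice points. These are put together in
Section~\ref{sect:proof}. Numbered references to \cite{MV} are to the arXiv version.

\section{Results}
\label{sect:results}

\subsection{Conventions}

Fix distinct non-zero algebraic numbers $\alpha_{1},\alpha_{2},\alpha_{3}\in\bbC$
and a logarithm of each. Let $b_{1},b_{2},b_{3}$ be positive integers with
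$\gcd(b_{1},b_{2},b_{3})=1$, and put
\[
\Lambda=b_{1}\log\alpha_{1}+b_{2}\log\alpha_{2}-b_{3}\log\alpha_{3}.
\]
Write $\bbK=\bbQ(\alpha_{1},\alpha_{2},\alpha_{3})$ and
$\cD=[\bbK:\bbQ]/[\bbR(\alpha_{1},\alpha_{2},\alpha_{3}):\bbR]$. The roots of unity
in $\bbK$ form a cyclic group, whose order we call $w$. The absolute logarithmic
height is denoted by $\h$.

In \cite{MV} the $\alpha_{n}$ are required to be all real and greater than $1$, or
all of modulus $1$, and to satisfy a condition of multiplicative independence. We
make no such assumption.

\subsection{Notation}

Let $K\geq 3$, $L\geq 5$, $R$, $S$ and $T$ be positive integers. As in \cite{MV}, put
\begin{gather*}
N=\frac{K(K+1)L}{2},\qquad g=\frac14-\frac{N}{12RST},\\
\beta_{1}=\frac{b_{1}}{b_{3}},\qquad \beta_{2}=\frac{b_{2}}{b_{3}},\qquad
b_{3}'=\frac{b_{3}}{\gcd(b_{1},b_{3})},\qquad b_{3}''=\frac{b_{3}}{\gcd(b_{2},b_{3})},\\
\eta_{0}=\frac{R-1}{2}+\beta_{1}\frac{T-1}{2},\qquad
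\zeta_{0}=\frac{S-1}{2}+\beta_{2}\frac{T-1}{2},\\
b=(b_{3}'\eta_{0})(b_{3}''\zeta_{0})
\Biggl(\prod_{k=1}^{K-1}(k!)^{K-k}\Biggr)^{-\frac{12}{K(K-1)(K+1)}}.
\end{gather*}
Let $R_{j},S_{j},T_{j}$, for $j=1,2,3$, be positive integers with
\begin{equation}
\label{eq:RST}
R>R_{1}+R_{2}+R_{3},\qquad S>S_{1}+S_{2}+S_{3},\qquad T>T_{1}+T_{2}+T_{3},
\end{equation}
and consider the boxes
\begin{align*}
\cB&=\{(r,s,t)\in\bbZ^{3}:0\leq r<R,\ 0\leq s<S,\ 0\leq t<T\},\\
\cB_{j}&=\{(r,s,t)\in\bbZ^{3}:0\leq r\leq R_{j},\ 0\leq s\leq S_{j},\ 0\leq t\leq T_{j}\}.
\end{align*}
Finally, for a real number $\chi>0$, put $\cV=\sqrt{(R_{1}+1)(S_{1}+1)(T_{1}+1)}$ and
\[
\cM=\max\{R_{1}+S_{1}+1,\ S_{1}+T_{1}+1,\ R_{1}+T_{1}+1,\ \chi\cV\}.
\]

\subsection{Main Theorem}

\begin{thm}
\label{thm:main}
Suppose that $0<|\Lambda|<2\pi/w$. Let $\rho\geq 2$ and $a_{1},a_{2},a_{3}$ be real
numbers with
\[
a_{n}\geq\rho|\log\alpha_{n}|-\log|\alpha_{n}|+2\cD\h(\alpha_{n})\qquad(n=1,2,3)
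\]
and
\begin{multline}
\label{eq:o}
\left(\frac{KL}{2}+\frac{L}{2}-0.37K-2\right)\log\rho\\
\geq(\cD+1)\log N+gL(a_{1}R+a_{2}S+a_{3}T)+\frac{2\cD(K-1)}{3}\log b.
\end{multline}
Suppose also that
\begin{align}
\label{eq:i}
&(R_{1}+1)(S_{1}+1)(T_{1}+1)>K\cM,\\
\label{eq:ii}
&\card\{\alpha_{1}^{r}\alpha_{2}^{s}\alpha_{3}^{t}:(r,s,t)\in\cB_{1}\}>L,\\
\label{eq:iii}
&\card\{\alpha_{1}^{r}\alpha_{2}^{s}\alpha_{3}^{t}:(r,s,t)\in\cB_{2}\}>2KL,\\
\label{eq:iv}
&(R_{2}+1)(S_{2}+1)(T_{2}+1)>K^{2},\\
\label{eq:v}
&(R_{3}+1)(S_{3}+1)(T_{3}+1)>3K^{2}L.
\end{align}
Then at least one of the following is true.
\begin{itemize}
\item[(C0)] $LT|\Lambda|/(2b_{3})>\rho^{-KL}$.
\item[(C1)] $b_{1}\leq\max\{R_{1},R_{2}\}$, $b_{2}\leq\max\{S_{1},S_{2}\}$ and
$b_{3}\leq\max\{T_{1},T_{2}\}$.
\item[(C2)] There are integers $u_{1},u_{2},u_{3}$ with $\gcd(u_{1},u_{2},u_{3})=1$
and $u_{1}b_{1}+u_{2}b_{2}+u_{3}b_{3}=0$ such that
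\begin{equation}
\label{eq:u}
\begin{gathered}
|u_{1}|\leq\frac{(S_{1}+1)(T_{1}+1)}{\cM-\max\{S_{1},T_{1}\}},\qquad
|u_{2}|\leq\frac{(R_{1}+1)(T_{1}+1)}{\cM-\max\{R_{1},T_{1}\}},\\
|u_{3}|\leq\frac{(R_{1}+1)(S_{1}+1)}{\cM-\max\{R_{1},S_{1}\}}.
\end{gathered}
\end{equation}
\end{itemize}
\end{thm}

The first alternative in \cite[Theorem~2.1]{MV} is $xe^{x}>\rho^{-KL}$, where
$x=LT|\Lambda|/(2b_{3})$. It follows from (C0), so Theorem~\ref{thm:main} contains
that theorem. We shall obtain Theorem~\ref{thm:main} by way of a sharper statement.

\begin{thm}
\label{thm:sharp}
Theorem~$\ref{thm:main}$ remains true when \eqref{eq:o} is replaced by
\begin{multline}
\label{eq:sharp}
\frac{(2K+1)(L-1)}{3}\log\rho\\
>1+\cD\log N+\frac{L}{4}(a_{1}R+a_{2}S+a_{3}T)+\frac{2\cD(K-1)}{3}\log b.
\end{multline}
\end{thm}

The main term $2KL/3$ goes part of the way towards the value $KL$ suggested in
\cite[Section~1.5]{MV}.

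\section{Preliminaries}
\label{sect:prelim}

\subsection{The interpolation determinant}

Let $(k_{i},m_{i},\ell_{i})$, for $1\leq i\leq N$, list the triples of non-negative
integers with $k_{i}+m_{i}<K$ and $\ell_{i}<L$. Put $\lambda_{i}=\ell_{i}-(L-1)/2$.
Each value of $\ell_{i}$ occurs $N/L$ times, so
\begin{equation}
\label{eq:lambda}
\sum_{i}\lambda_{i}=0,\qquad
\sum_{i}|\lambda_{i}|=\frac{N}{L}\left\lfloor\frac{L^{2}}{4}\right\rfloor\leq\frac{NL}{4}.
\end{equation}
Given $N$ points $(r_{j},s_{j},t_{j})$ of $\cB$, to be chosen in
Section~\ref{sect:proof}, put
\[
B_{i,j}=\binom{b_{3}'(r_{j}+t_{j}\beta_{1})}{k_{i}}\binom{b_{3}''(s_{j}+t_{j}\beta_{2})}{m_{i}}\in\bbZ,
\qquad y_{j}=\alpha_{1}^{r_{j}}\alpha_{2}^{s_{j}}\alpha_{3}^{t_{j}}.
\]
The determinant of \cite{MV} is $\Delta_{0}=\det(B_{i,j}y_{j}^{\ell_{i}})\in\bbK$.

It is convenient to move the origin to the centre of $\cB$. Write
$\tilde r_{j}=r_{j}-(R-1)/2$, $\tilde s_{j}=s_{j}-(S-1)/2$ and
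$\tilde t_{j}=t_{j}-(T-1)/2$, and put
\begin{gather*}
\eta_{j}=\tilde r_{j}+\tilde t_{j}\beta_{1},\qquad
\zeta_{j}=\tilde s_{j}+\tilde t_{j}\beta_{2},\\
\mu_{j}=\tilde r_{j}\log\alpha_{1}+\tilde s_{j}\log\alpha_{2}+\tilde t_{j}\log\alpha_{3},\qquad
\Delta=\det\bigl(B_{i,j}e^{\lambda_{i}\mu_{j}}\bigr).
\end{gather*}
We have $y_{j}=e^{\mu_{j}+\mu_{0}}$ with $\mu_{0}$ independent of $j$, and hence
\[
y_{j}^{\ell_{i}}=e^{\lambda_{i}\mu_{j}}\cdot e^{\lambda_{i}\mu_{0}}\cdot e^{(L-1)(\mu_{j}+\mu_{0})/2}.
\]
By \eqref{eq:lambda} it follows that $\Delta_{0}^{2}=\Delta^{2}\prod_{j}y_{j}^{L-1}$.
Thus $\Delta^{2}\in\bbK$, and $\Delta\neq0$ exactly when $\Delta_{0}\neq0$.

From now on we write $(Q_{1},Q_{2},Q_{3})=(R,S,T)$ and $H=N^{N/2}b^{N(K-1)/3}$.

\begin{lem}
\label{lem:had}
{\rm (a)} Let $U\geq0$. If $\gamma_{\ell,j}$ are complex numbers with
$|\gamma_{\ell_{i},j}|\leq e^{|\lambda_{i}|U}$ for all $i$ and $j$, then
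$|\det(B_{i,j}\gamma_{\ell_{i},j})|\leq He^{NLU/4}$.

\noindent
{\rm (b)} If $\Delta\neq0$, then $H\geq1$.
\end{lem}

\begin{proof}
(a) Since $r_{j}+t_{j}\beta_{1}=\eta_{j}+\eta_{0}$ and
$s_{j}+t_{j}\beta_{2}=\zeta_{j}+\zeta_{0}$, the integer $B_{i,j}$ is the value at
$(\eta_{j},\zeta_{j})$ of a polynomial
\begin{equation}
\label{eq:lead}
\frac{(b_{3}'\eta)^{k_{i}}}{k_{i}!}\,\frac{(b_{3}''\zeta)^{m_{i}}}{m_{i}!}
+\text{terms of smaller total degree}.
\end{equation}
Unitriangular operations on the rows sharing a value of $\ell_{i}$ remove the terms
of smaller degree. As $|\eta_{j}|\leq\eta_{0}$ and $|\zeta_{j}|\leq\zeta_{0}$,
Hadamard's inequality bounds the determinant by
\[
N^{N/2}\prod_{i}\frac{(b_{3}'\eta_{0})^{k_{i}}}{k_{i}!}\,
\frac{(b_{3}''\zeta_{0})^{m_{i}}}{m_{i}!}\,e^{|\lambda_{i}|U}.
\]
Each integer $k$ with $0\leq k<K$ occurs $(K-k)L$ times among the $k_{i}$, and as
often among the $m_{i}$. So $\sum k_{i}=\sum m_{i}=N(K-1)/3$ and
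$\prod k_{i}!\,m_{i}!=\prod_{k}(k!)^{2L(K-k)}$. By the definition of $b$, the bound
equals $H\exp(U\sum|\lambda_{i}|)$, and \eqref{eq:lambda} applies.

(b) The polynomial
$\det(B_{i,j}z_{1}^{\ell_{i}r_{j}}z_{2}^{\ell_{i}s_{j}}z_{3}^{\ell_{i}t_{j}})$ has
integer coefficients, and it is non-zero because it takes the value $\Delta_{0}$. By
(a) with $U=0$, it is bounded by $H$ when $|z_{1}|=|z_{2}|=|z_{3}|=1$. By Cauchy's
inequality, so are its coefficients.
\end{proof}

\subsection{An upper bound for $|\Delta|$}

Put $\omega_{j}=\eta_{j}\log\alpha_{1}+\zeta_{j}\log\alpha_{2}$ and
$\varepsilon_{j}=\tilde t_{j}\Lambda/b_{3}$. The definition of $\Lambda$ gives
$\mu_{j}=\omega_{j}-\varepsilon_{j}$. So the entire function
\[
F(z)=\det\Bigl(B_{i,j}\exp\bigl(\lambda_{i}(z\omega_{j}-z^{KL}\varepsilon_{j})\bigr)\Bigr)
\]
satisfies $F(1)=\Delta$.

\begin{lem}
\label{lem:order}
The order of $F$ at $z=0$ is at least $\Omega=N(2K+1)(L-1)/6$.
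\end{lem}

\begin{proof}
The linear form $\omega=\eta\log\alpha_{1}+\zeta\log\alpha_{2}$ is non-zero, as
$\alpha_{1}\neq\alpha_{2}$. Choose a linear form $\xi$ in $\eta$ and $\zeta$
independent of $\omega$, and put $\xi_{j}=\xi(\eta_{j},\zeta_{j})$. The polynomials
\eqref{eq:lead} with a given $\ell_{i}$ are a basis of the space of polynomials of
degree less than $K$, and so are the products $\omega^{k}\xi^{m}$ with $k+m<K$.
Replacing $B_{i,j}$ by $\omega_{j}^{k_{i}}\xi_{j}^{m_{i}}$ therefore multiplies $F$
by a non-zero constant. Do this, and then multiply row $i$ by $z^{k_{i}}$. The
$(i,j)$ entry becomes
\[
\xi_{j}^{m_{i}}f_{i}(z\omega_{j})+O(z^{KL}),\qquad\text{where }f_{i}(u)=u^{k_{i}}e^{\lambda_{i}u}.
\]

Fix $p$ with $1\leq p\leq K$, and consider the $pL$ rows with $m_{i}=K-p$. Gaussian
elimination on Taylor coefficients gives an invertible constant matrix that turns
the corresponding $f_{i}$ into functions of orders at least $0,1,\dots,pL-1$. Apply
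this matrix to the rows. Since $pL\leq KL$, the terms $O(z^{KL})$ do no harm, and the
new rows are divisible by $z^{0},z^{1},\dots,z^{pL-1}$ respectively. The exponents
$k_{i}$ introduced in these rows add up to $L\binom{p}{2}$. Hence the order of $F$ is
at least
\[
\sum_{p=1}^{K}\left(\binom{pL}{2}-L\binom{p}{2}\right)
=\binom{L}{2}\sum_{p=1}^{K}p^{2}=\Omega.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:upper}
If $\Delta\neq0$ and {\rm (C0)} fails, then
\[
\log|\Delta|\leq\log H+\frac{NL}{8}\sum_{n=1}^{3}Q_{n}\rho|\log\alpha_{n}|+\frac{N}{2}-\Omega\log\rho.
\]
\end{prop}

\begin{proof}
The failure of (C0) gives $|\varepsilon_{j}|\leq\rho^{-KL}/L$. For $|z|=\rho$ we
therefore have
\[
|z\omega_{j}-z^{KL}\varepsilon_{j}|=|z\mu_{j}+(z-z^{KL})\varepsilon_{j}|
\leq\frac{\rho}{2}\sum_{n=1}^{3}Q_{n}|\log\alpha_{n}|+\frac{2}{L}.
\]
Call the right-hand side $U$. Lemma~\ref{lem:had}(a) gives $|F(z)|\leq He^{NLU/4}$ on
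this circle. By Lemma~\ref{lem:order} and Schwarz's lemma,
$|F(1)|\leq\rho^{-\Omega}He^{NLU/4}$.
\end{proof}

\subsection{A lower bound for $|\Delta|$}

\begin{prop}
\label{prop:lower}
If $\Delta\neq0$, then
\[
\log|\Delta|\geq-(\cD-1)\log H-\frac{NL}{8}\sum_{n=1}^{3}Q_{n}\bigl(2\cD\h(\alpha_{n})-\log|\alpha_{n}|\bigr).
\]
\end{prop}

\begin{proof}
For each place $v$ of $\bbK$, let $|\cdot|_{v}$ be the absolute value that restricts
to the ordinary or a $p$-adic one on $\bbQ$, and extend it to $\overline{\bbQ}$. Let
$v_{0}$ be the place given by the inclusion $\bbK\subset\bbC$, and put
$\nu_{v}=[\bbK_{v}:\bbQ_{v}]/[\bbK_{v_{0}}:\bbR]$. Then $\nu_{v_{0}}=1$,
\[
\sum_{v\mid\infty}\nu_{v}=\cD\qquad\text{and}\qquad
\sum_{v}\nu_{v}\bigl|\log|\alpha_{n}|_{v}\bigr|=\cD\bigl(\h(\alpha_{n})+\h(\alpha_{n}^{-1})\bigr)=2\cD\h(\alpha_{n}).
\]
The number $e^{\lambda_{i}\mu_{j}}$ is the product of the fourth roots
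$\exp(\frac14\log\alpha_{n})$ raised to the integer powers $4\lambda_{i}\tilde r_{j}$,
$4\lambda_{i}\tilde s_{j}$ and $4\lambda_{i}\tilde t_{j}$. Hence
\[
|e^{\lambda_{i}\mu_{j}}|_{v}\leq e^{|\lambda_{i}|U_{v}},\qquad\text{where }
U_{v}=\frac12\sum_{n=1}^{3}Q_{n}\bigl|\log|\alpha_{n}|_{v}\bigr|.
\]
If $v$ is finite, the ultrametric inequality and \eqref{eq:lambda} give
$\log|\Delta|_{v}\leq NLU_{v}/4$. If $v$ is infinite, Lemma~\ref{lem:had}(a), applied
to the corresponding conjugate of $\Delta$, gives
$\log|\Delta|_{v}\leq\log H+NLU_{v}/4$. The product formula for
$\Delta^{2}\in\bbK^{\times}$ now yields
\[
-\log|\Delta|=\sum_{v\neq v_{0}}\nu_{v}\log|\Delta|_{v}
\leq(\cD-1)\log H+\frac{NL}{8}\sum_{n=1}^{3}Q_{n}\Bigl(2\cD\h(\alpha_{n})-\bigl|\log|\alpha_{n}|\bigr|\Bigr),
\]
which implies the proposition.
\end{proof}

\subsection{A zero lemma}

In this subsection, a \emph{group} is a product
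$G=\bbC^{d_{0}}\times(\bbC^{\times})^{d_{1}}$ with $d_{0}\geq0$ and
$d_{1}\in\{0,1\}$, written additively. Its dimension is $d=d_{0}+d_{1}$. Its
coordinates are $X=(X_{1},\dots,X_{d_{0}})$ and $Y$, where $Y$ is to be ignored if
$d_{1}=0$. Let $E_{G}(K,L)$ be the space of polynomials of total degree at most $K$
in $X$ and of degree at most $L$ in $Y$, and put
\[
\kappa(G)=\frac{d!}{d_{0}!}K^{d_{0}}L^{d_{1}}.
\]
A \emph{projection} is a map from one group onto another that acts on $X$ by a
surjective linear map and either keeps or forgets $Y$. A composite of projections is
again a projection.

\begin{lem}
\label{lem:bezout}
If the set $Z$ of common zeros in $G$ of a subset $V$ of $E_{G}(K,L)$ is finite, then
$\card Z\leq\kappa(G)$.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by $V$ in $A=\bbC[X,Y,Y^{-1}]$. By the
Nullstellensatz, $A/J$ is spanned by finitely many monomials, which we may multiply
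by any power of the unit $Y$. So $A=E_{G}(c,c)+J$ for some integer $c$.

Put $E_{q}=E_{G}(c+qK,c+qL)$. The ideal $J^{q}$ is generated by products of $q$
elements of $V$. Multiplying $A=E_{0}+J$ by these products gives
$J^{q}\subset E_{q}+J^{q+1}$. By induction, $A=E_{q}+J^{q+1}$ for every $q\geq0$.

Send an element of $A$ to its Taylor polynomials of degree $q$ at the points of $Z$.
This map is surjective by the Chinese remainder theorem, and it kills $J^{q+1}$.
Therefore
\[
\binom{q+d}{d}\card Z\leq\dim E_{q}=\binom{c+qK+d_{0}}{d_{0}}(c+qL+1)^{d_{1}}.
\]
Divide by $q^{d}$ and let $q\to\infty$.
\end{proof}

\begin{lem}
\label{lem:limit}
Let $P\in E_{G}(K,L)$ be non-zero and let $\Sigma$ be a finite subset of $G$. Suppose
that
\[
Z=\{z\in G:P\text{ vanishes on }z+\Sigma\}
\]
is infinite. Then there are a projection $\varphi:G\to G'$ with $\dim G'=d-1$ and a
non-zero polynomial in $E_{G'}(K,L)$ that vanishes on $\varphi(\Sigma)$.
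\end{lem}

\begin{proof}
The infinite algebraic set $Z$ contains an irreducible curve. Some coordinate is
non-constant on this curve, and so has a pole at a point of its smooth projective
model. Expanding the coordinates in a local parameter $\tau$ at that point, we obtain
Laurent series $x(\tau)=(x_{1}(\tau),\dots,x_{d_{0}}(\tau))$ and $y(\tau)\neq0$, at
least one of which has a pole. The translate
\[
P_{\tau}(X,Y)=P\bigl(X+x(\tau),\,y(\tau)Y\bigr)
\]
is non-zero, has the same degrees as $P$, and vanishes on $\Sigma$ identically in
$\tau$. Write $P_{\tau}=\tau^{p}(P^{*}+O(\tau))$ with $P^{*}\neq0$. Then $P^{*}$ lies
in $E_{G}(K,L)$ and vanishes on $\Sigma$. By the chain rule,
\begin{equation}
\label{eq:chain}
\left(\sum_{n=1}^{d_{0}}\tau x_{n}'(\tau)\frac{\partial}{\partial X_{n}}
+\frac{\tau y'(\tau)}{y(\tau)}\,Y\frac{\partial}{\partial Y}\right)P_{\tau}
=\tau\frac{\partial P_{\tau}}{\partial\tau}=\tau^{p}\bigl(pP^{*}+O(\tau)\bigr).
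\end{equation}
Here $\tau y'/y=\nu+O(\tau)$, where $\nu$ is the order of $y$ at $\tau=0$.

Suppose that $x$ has a pole. Then $\tau x'(\tau)=\tau^{-q}(v+O(\tau))$ with $q>0$ and
$v\in\bbC^{d_{0}}\setminus\{0\}$. The coefficient of $\tau^{p-q}$ in \eqref{eq:chain}
shows that $\sum v_{n}\,\partial P^{*}/\partial X_{n}=0$. So
$P^{*}=\widetilde P\circ\varphi$, where $\varphi$ is a projection that keeps $Y$ and
acts on $X$ with kernel $\bbC v$.

Suppose that $x$ has no pole. Then $y$ has one, so $\nu\neq0$, while
$\tau x'(\tau)=O(\tau)$. The coefficient of $\tau^{p}$ in \eqref{eq:chain} gives
$\nu Y\,\partial P^{*}/\partial Y=pP^{*}$. So $P^{*}=Y^{p/\nu}\widetilde P(X)$, and we
let $\varphi$ be the projection that forgets $Y$.

In both cases $\widetilde P$ is the required polynomial.
\end{proof}

\begin{prop}
\label{prop:zero}
Let $\Sigma_{1},\dots,\Sigma_{d}$ be finite subsets of a group $G$ of dimension $d$.
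Suppose that, for $1\leq j\leq d$ and every projection $\varphi:G\to G'$ with
$\dim G'=j$, we have
\[
\card\varphi(\Sigma_{j})>\kappa(G').
\]
Then no non-zero polynomial in $E_{G}(K,L)$ vanishes on $\Sigma_{1}+\dots+\Sigma_{d}$.
\end{prop}

\begin{proof}
We use induction on $d$, an empty sum of sets being the neutral element. For $d=0$
the polynomials are constants and the claim is clear.

Let $d\geq1$, and suppose that a non-zero $P\in E_{G}(K,L)$ vanishes on
$\Sigma+\Sigma_{d}$, where $\Sigma=\Sigma_{1}+\dots+\Sigma_{d-1}$. The set $Z$ of
Lemma~\ref{lem:limit} is the set of common zeros of the translates of $P$ by
$\Sigma$, and these translates lie in $E_{G}(K,L)$. As $Z$ contains $\Sigma_{d}$, it
has more than $\kappa(G)$ elements, so it is infinite by Lemma~\ref{lem:bezout}.
Lemma~\ref{lem:limit} gives a projection $\varphi:G\to G'$ with $\dim G'=d-1$, and a
non-zero polynomial in $E_{G'}(K,L)$ that vanishes on
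$\varphi(\Sigma_{1})+\dots+\varphi(\Sigma_{d-1})$. These $d-1$ sets satisfy the
hypothesis of the proposition in $G'$, which contradicts the induction hypothesis.
\end{proof}

\subsection{Degeneracies}

We shall apply the zero lemma to the images of the boxes $\cB_{j}$ under the
homomorphism
\[
\psi:\bbZ^{3}\to\bbC^{2}\times\bbC^{\times},\qquad
\psi(r,s,t)=\bigl(r+t\beta_{1},\ s+t\beta_{2},\ \alpha_{1}^{r}\alpha_{2}^{s}\alpha_{3}^{t}\bigr).
\]

\begin{lem}
\label{lem:kernel}
{\rm (a)} The first two coordinates of $\psi$ vanish together exactly on the integer
multiples of $(b_{1},b_{2},-b_{3})$.

\noindent
{\rm (b)} If $0<|\Lambda|<2\pi/w$, then $\psi$ is injective.
\end{lem}

\begin{proof}
The two coordinates vanish exactly on the rational multiples of
$(b_{1},b_{2},-b_{3})$, and this vector is primitive. This proves (a). If $\psi$ is
not injective, then (a) shows that $e^{k\Lambda}=1$ for some integer $k\neq0$. So
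$e^{\Lambda}$ is a root of unity in $\bbK$. Thus $e^{w\Lambda}=1$, and $|\Lambda|$ is
an integer multiple of $2\pi/w$.
\end{proof}

\begin{lem}
\label{lem:plane}
Suppose that a non-zero complex linear form in $r,s,t$ is constant on a subset $\cF$
of $\cB_{1}$ with $\card\cF>\cM$. Then the form is proportional to
$u_{1}r+u_{2}s+u_{3}t$, where $u_{1},u_{2},u_{3}$ are integers with
$\gcd(u_{1},u_{2},u_{3})=1$ that satisfy \eqref{eq:u}.
\end{lem}

\begin{proof}
A line contains at most $\max\{R_{1},S_{1},T_{1}\}+1\leq\cM$ points of $\cB_{1}$, so
$\cF$ does not lie on a line. The form therefore vanishes on two independent integer
vectors, and is proportional to a form $u_{1}r+u_{2}s+u_{3}t$ with coprime integer
coefficients.

By symmetry it is enough to bound $u_{3}$, and we may assume that $u_{3}\neq0$ and
$R_{1}\geq S_{1}$. Write $|u_{3}|=pq$ with $p=\gcd(u_{2},u_{3})$. On $\cF$, the
coordinate $r$ is constant modulo $p$, because $\gcd(u_{1},p)=1$. Given $r$, the
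coordinate $s$ is determined modulo $q$. Given $r$ and $s$, the coordinate $t$ is
determined. Hence
\[
\cM<\left(1+\frac{R_{1}}{p}\right)\left(1+\frac{S_{1}}{q}\right)
=(R_{1}+1)\left(1+\frac{S_{1}}{|u_{3}|}\right)-\left(1-\frac1p\right)\left(R_{1}-\frac{S_{1}}{q}\right).
\]
The last product is non-negative. Since $\cM-R_{1}-1\geq S_{1}>0$, we conclude that
\[
|u_{3}|<\frac{(R_{1}+1)S_{1}}{\cM-R_{1}-1}\leq\frac{(R_{1}+1)(S_{1}+1)}{\cM-R_{1}}.\qedhere
\]
\end{proof}

\section{Proof of the Main Results}
\label{sect:proof}

Suppose that $0<|\Lambda|<2\pi/w$, that \eqref{eq:i}--\eqref{eq:v} hold, and that
(C0), (C1) and (C2) all fail. We must show that neither \eqref{eq:sharp} nor
\eqref{eq:o} can hold.

\subsection{The determinant is non-zero}

We check the hypothesis of Proposition~\ref{prop:zero} for
$G=\bbC^{2}\times\bbC^{\times}$ and $\Sigma_{j}=\psi(\cB_{j})$. There are five
possible groups $G'$, one for each of \eqref{eq:i}--\eqref{eq:v}.

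\smallskip
\noindent
$\bullet$ $G'=\bbC$, with $\kappa(G')=K$. Here $\varphi\circ\psi$ is a non-zero linear
form in $r,s,t$ that vanishes at $(b_{1},b_{2},-b_{3})$. If it took at most $K$
values on $\cB_{1}$, then by \eqref{eq:i} it would be constant on more than $\cM$
points. Lemma~\ref{lem:plane} would then give (C2), after a change of sign of $u_{3}$.

\smallskip
\noindent
$\bullet$ $G'=\bbC^{\times}$, with $\kappa(G')=L$. The required inequality is
\eqref{eq:ii}.

\smallskip
\noindent
$\bullet$ $G'=\bbC\times\bbC^{\times}$, with $\kappa(G')=2KL$. By \eqref{eq:iii}, the
last coordinate alone takes more than $2KL$ values on $\Sigma_{2}$.

\smallskip
\noindent
$\bullet$ $G'=\bbC^{2}$, with $\kappa(G')=K^{2}$. If $\varphi\circ\psi$ were not
injective on $\cB_{2}$, then Lemma~\ref{lem:kernel}(a) would give $b_{1}\leq R_{2}$,
$b_{2}\leq S_{2}$ and $b_{3}\leq T_{2}$, and hence (C1). So it is injective, and
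\eqref{eq:iv} applies.

\smallskip
\noindent
$\bullet$ $G'=G$, with $\kappa(G')=3K^{2}L$. Here $\varphi$ is bijective, and we use
Lemma~\ref{lem:kernel}(b) and \eqref{eq:v}.

\smallskip
By \eqref{eq:RST}, $\psi(\cB)$ contains $\Sigma_{1}+\Sigma_{2}+\Sigma_{3}$. The $N$
polynomials
\[
\binom{b_{3}'X_{1}}{k_{i}}\binom{b_{3}''X_{2}}{m_{i}}Y^{\ell_{i}}
\]
are linearly independent elements of $E_{G}(K,L)$. By Proposition~\ref{prop:zero},
the matrix of their values at the points $\psi(r,s,t)$, for $(r,s,t)\in\cB$, has rank
$N$. So we can choose the points $(r_{j},s_{j},t_{j})$ with $\Delta_{0}\neq0$, and
then $\Delta\neq0$.

\subsection{Synthesis}

Compare Propositions~\ref{prop:upper} and~\ref{prop:lower} and multiply by $2/N$. The
result is
\begin{equation}
\label{eq:final}
\frac{(2K+1)(L-1)}{3}\log\rho\leq1+\frac{2\cD}{N}\log H+\frac{L}{4}(a_{1}R+a_{2}S+a_{3}T).
\end{equation}
Since $(2/N)\log H=\log N+\frac23(K-1)\log b$, this is the negation of
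\eqref{eq:sharp}. Theorem~\ref{thm:sharp} is proved.

Now suppose that \eqref{eq:o} holds. Its right-hand side is
\[
W=\log N+\frac{2\cD}{N}\log H+gL(a_{1}R+a_{2}S+a_{3}T).
\]
We have $\log N>1$ and $a_{n}\geq0$, and $\log H\geq0$ by Lemma~\ref{lem:had}(b). By
\eqref{eq:RST} and \eqref{eq:v}, $RST>3K^{2}L\geq3N$. So $g>2/9$, and
$\frac76g>\frac14$. The right-hand side of \eqref{eq:final} is therefore less than
$\frac76W$.

On the other hand, $K\geq3$, $L\geq5$ and $\frac47-0.37<\frac{3}{14}$ give
\begin{multline*}
\frac67\cdot\frac{(2K+1)(L-1)}{3}-\left(\frac{KL}{2}+\frac{L}{2}-0.37K-2\right)\\
=\frac{(K-3)L}{14}-\left(\frac47-0.37\right)K+\frac{12}{7}\geq\frac{2K+9}{14}>0.
\end{multline*}
By \eqref{eq:o}, the left-hand side of \eqref{eq:final} is thus greater than
$\frac76W$. This contradiction proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Ben-C}
C. D. Bennett, J. Blass, A. M. W. Glass, D. B. Meronk, R. P. Steiner,
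\emph{Linear forms in the logarithms of three positive rational numbers},
J. Th\'eor. Nombres Bordeaux {\bf 9} (1997), 97--136.

\bibitem{BMS1}
Y. Bugeaud, M. Mignotte, S. Siksek,
\emph{Classical and modular approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect powers},
Ann. of Math. {\bf 163} (2006), 969--1018.

\bibitem{BMS2}
Y. Bugeaud, M. Mignotte, S. Siksek,
\emph{Classical and modular approaches to exponential Diophantine equations II. The Lebesgue--Nagell equation},
Compos. Math. {\bf 142} (2006), 31--62.

\bibitem{Quad}
\emph{Determinants and the regularity of Diophantine quadruples},
preprint (2026), arXiv:2612.32603.

\bibitem{G2}
N. Gouillon,
\emph{Minorations explicites de formes lin\'eaires en deux logarithmes},
Th\`ese, Universit\'e de la M\'editerran\'ee, Aix-Marseille II, 2003.

\bibitem{Hor}
L. H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators II},
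Springer, Berlin, 1983.

\bibitem{Kou}
A. G. Kouchnirenko,
\emph{Poly\`edres de Newton et nombres de Milnor},
Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{L3}
M. Laurent,
\emph{Linear forms in two logarithms and interpolation determinants},
Acta Arith. {\bf 66} (1994), 181--199.

\bibitem{L5}
M. Laurent,
\emph{Linear forms in two logarithms and interpolation determinants II},
Acta Arith. {\bf 133} (2008), 325--348.

\bibitem{LMN}
M. Laurent, M. Mignotte, Y. Nesterenko,
\emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation},
J. Number Theory {\bf 55} (1995), 285--321.

\bibitem{Lom}
D. Lombardo,
\emph{Interpolation determinants and the Lebesgue--Nagell equation $a^{2}-D=b^{p}$},
preprint (2026), arXiv:2609.23899.

\bibitem{Mas}
D. W. Masser,
\emph{On polynomials and exponential polynomials in several complex variables},
Invent. Math. {\bf 63} (1981), 81--95.

\bibitem{MV}
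M. Mignotte, P. Voutier,
\emph{A kit for linear forms in three logarithms},
with an appendix by M. Laurent, arXiv:2205.08899.

\bibitem{PS}
Y. Peterzil, C. Steinhorn,
\emph{Definable compactness and definable subgroups of o-minimal groups},
J. London Math. Soc. (2) {\bf 59} (1999), 769--786.

\bibitem{Phil}
P. Philippon,
\emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs},
Bull. Soc. Math. France {\bf 114} (1986), 355--383; errata et addenda, {\bf 115} (1987), 397--398.

\bibitem{W}
M. Waldschmidt,
\emph{Diophantine Approximation on Linear Algebraic Groups},
Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
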